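\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{\bf Graded unitarity of vertex algebras via quantum reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graded unitarity is proved for the Virasoro minimal models $(2,2n+3)$, for affine $sl(2)$ at the negative boundary admissible levels, and for the Deligne exceptional series at level $-h^\vee/6-1$. For every simple affine vertex algebra at a real noncritical level, the only possible $R$-filtration is constructed. The proof records the signs of the affine determinant factors and passes this information through the minimal quantum reduction.
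\end{abstract}

\tableofcontents

\section{Introduction}

A four dimensional $\mathcal N=2$ superconformal field theory determines a vertex algebra \cite{BLL}. The vertex algebra of a unitary theory is not unitary, since its central charge is negative. Four dimensional unitarity appears instead through a filtration by the $SU(2)_R$ charge \cite{BR}. The contravariant form should be definite on each layer of this filtration, with alternating signs. Ardehali, Beem, Lemos and Rastelli \cite{ABLR} made this into the definition of graded unitarity.

Most work on the subject gives necessary conditions. Under natural assumptions on the filtration, the signs of Kac determinants leave only the central charges $c_{2,2n+3}$ for the Virasoro algebra, and only the boundary admissible levels for $sl(2)$ and $sl(3)$ \cite{ABLR}. Further constraints were found for $W_3$ in \cite{BK} and for simply-laced affine algebras in \cite{Kul}. In the other direction, free fields are graded unitary, and Beem and Garner \cite{BG} showed that gauging preserves the property.

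This leaves open whether the surviving algebras really are graded unitary. To our knowledge the question is open even for the Lee--Yang model. It concerns a whole chain of principal minors of every Gram matrix, and a determinant formula gives only the last of them.

We answer it for three families: the Virasoro minimal models $(2,2n+3)$, affine $sl(2)$ at the levels $-2+2/(2n+1)$, and the Deligne series. They are the vertex algebras attached to the Argyres--Douglas theories $(A_1,A_{2n})$ and $(A_1,D_{2n+1})$ and to the Minahan--Nemeschansky theories, among others. We also show that a simple affine vertex algebra has at most one $R$-filtration, and we give it by a recursion.

Our use of quantum reduction is suggested by the derivation of the twisted determinant formula in \cite{Noy}. There the contravariant form is first analysed for the affine algebra, where it is governed by linear factors. The result is then passed through the minimal quantum reduction, and a counting argument shows that nothing was lost. Similar factors appear here, but we keep their \emph{signs} instead of their zeros. The signs determine a filtration with the required positivity. The reduction and a count then show that it respects operator products. For the Virasoro algebra we need one further step, through a coset.

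Section~\ref{s:def} gives the definitions and Section~\ref{s:ing} the ingredients. The filtration is constructed in Section~\ref{s:fil} and related to quantum reduction in Section~\ref{s:red}. The main theorems are stated and then proved in Section~\ref{s:main}. Section~\ref{s:ex} contains examples, and Section~\ref{s:dis} compares the results with earlier work. The $q$-series identities are proved in Appendix~\ref{s:app}.

The highest root is normalized by $(\theta|\theta)=2$. We write $(a)_j=\prod_{l=0}^{j-1}(1-aq^l)$ and $t=qT$.

\section{Filtration on a vertex algebra}\label{s:def}

Let $V=\bigoplus_{N\ge0}V_N$ be a simple vertex algebra with conformal vector $\omega$ and $V_0=\CC\vac$. Let $\phi$ be an antilinear involution fixing $\omega$, and $\form{\cdot}{\cdot}$ the corresponding invariant Hermitian form, with $\form\vac\vac=1$. For an affine algebra $\phi$ is the compact involution. For the Virasoro algebra it is complex conjugation. In both cases the form is the usual contravariant one.

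\begin{definition}
An $R$-filtration is an increasing filtration of $V$ by $\phi$-stable graded subspaces $R_p$, $p\in\mathbb Z$, such that:
\begin{itemize}
\item[(R1)] $R_{-1}=0$, $R_0=\CC\vac$, $\omega\in R_1$ and $V_N\subset R_N$;
\item[(R2)] for $a\in R_p$ and $b\in R_{p'}$, the product $a_{(j)}b$ lies in $R_{p+p'}$ for all $j$, and in $R_{p+p'-1}$ for $j\ge0$;
\item[(R3)] the form is nondegenerate on each $R_p\cap V_N$, and $(-1)^p\form{\cdot}{\cdot}$ is positive definite on $R_p\cap R_{p-1}^\perp$.
\end{itemize}
The algebra is graded unitary if it has an $R$-filtration.
\end{definition}

This is the notion of \cite{ABLR} in the case of a purely even algebra with integer conformal weights and integer $R$-charges.

\section{Ingredients}\label{s:ing}

\subsection{Affine vertex algebra}

Let $\fg$ be a simple Lie algebra, $k$ a real number and $\kappa=k+h^\vee\ne0$. Let $V=L_k(\fg)$ be the simple affine vertex algebra. Choose an orthonormal basis $J^a$ of $\fg$ with $(J^a_m)^*=J^a_{-m}$. Denote by $E_\mu$ the irreducible $\fg$-module of highest weight $\mu$, by $\chi_\mu$ its character, and by $V_{N,\mu}$ the $E_\mu$-isotypic part of $V_N$. Put
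\begin{equation}\label{gamma}
\gamma(N,\mu)=\kappa N-\tfrac12(\mu|\mu+2\rho).
\end{equation}
Suppose the affine weight labelled by $(N,\mu)$ equals $\widehat\lambda-n\widehat\alpha$, where $\widehat\lambda$ is the vacuum weight. Then $\gamma$ is $n$ times the determinant factor $(\widehat\lambda+\widehat\rho|\widehat\alpha)-\frac n2(\widehat\alpha|\widehat\alpha)$.

\subsection{Ghost system}

Let $\fu$ be the span of the $J^a_{-m}$, $m\ge1$, and let $\Lambda=\bigoplus_j\Lambda^j$ be its exterior algebra. Declaring the $J^a_{-m}$ orthonormal gives a positive definite form on $\Lambda$. Let $\varepsilon^a_m$ and $\iota^a_m$ be the creation and annihilation operators, and $L_0^\Lambda$ the energy.

Let $M$ be a positive energy module of level $k$ with a contravariant form. The Chevalley--Eilenberg boundary on $\Lambda\otimes M$ and its adjoint are
\[
d=\sum\iota^a_mJ^a_{-m}+d_\Lambda,\qquad d^*=\sum\varepsilon^a_mJ^a_m+d_\Lambda^* .
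\]
We use Kostant's formula for the Laplacian \cite{Gar,Kum}:
\begin{equation}\label{lap}
dd^*+d^*d=\kappa\,(L_0^{\rm Sug}+L_0^\Lambda)-\tfrac12\Omega .
\end{equation}
Here $L_0^{\rm Sug}$ is the Sugawara operator on $M$, and $\Omega$ is the Casimir operator of the diagonal action of $\fg$.

The formula does not need $M$ to be integrable or unitary. The anticommutator of the two sums is
\[
\sum J^a_{-m}J^a_m+\sum\varepsilon^b_l\,\iota^a_m\,[J^b_l,J^a_{-m}].
\]
The first sum is $\kappa L_0^{\rm Sug}-\frac12\Omega_M$. In the second, the terms with $l\neq m$ cancel the mixed anticommutators with $d_\Lambda$ and $d_\Lambda^*$. The terms with $l=m$ give $kL_0^\Lambda-\sum_a\operatorname{ad}J^a\otimes J^a_0$. Finally $\{d_\Lambda,d_\Lambda^*\}=h^\vee L_0^\Lambda-\frac12\Omega_\Lambda$ by \cite{Gar}.

\subsection{Polarized complexes}

Let $C$ be a finite dimensional space with a nondegenerate Hermitian form. A \emph{polarization} is an orthogonal decomposition $C=\bigoplus_pC^p$ such that $(-1)^p\form{\cdot}{\cdot}$ is positive definite on $C^p$. Vectors of $C^p$ have \emph{type} $p$. Equivalently, a polarization is a filtration $R_pC=\bigoplus_{i\le p}C^i$ satisfying (R3). We put $\ch C=\sum_pT^p\dim C^p$. A dagger denotes the adjoint for the positive form that equals $(-1)^p\form{\cdot}{\cdot}$ on $C^p$.

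A map $d$ of polarized spaces is \emph{transversal} if $dR_p\subset R_{p+1}$ and $d^*R_p\subset R_p$. This means that $d=d_0+d_1$, where $d_i$ raises the type by $i$. Then $d^*=d_0^\dagger-d_1^\dagger$.

\begin{lemma}\label{key}
Let $\cdots\to C_2\to C_1\to C_0$ be a finite complex of finite dimensional spaces with nondegenerate Hermitian forms. Assume that $dC_1=C_0$ and that $dd^*+d^*d$ is a real scalar $\gamma$. Assume also that the $C_j$ with $j\ge1$ are polarized and that the maps between them are transversal.
\begin{itemize}
\item[(a)] There is a unique polarization of $C_0$ making $d:C_1\to C_0$ transversal. It is given by
\[
R_pC_0=d(R_{p-1}C_1)\ \text{ if }\gamma\le0,\qquad
R_pC_0=\{v\mid d^*v\in R_pC_1\}\ \text{ if }\gamma\ge0 .
\]
\item[(b)] Put $\Xi_\tau(C)=\sum_j(-\tau)^j\ch C_j$. Then $\Xi_1(C)=0$ if $\gamma>0$, and $\Xi_T(C)=0$ if $\gamma<0$.
\item[(c)] Let $\gamma=0$, and let $\mathcal H$ be the common kernel of $d_0,d_1,d_0^\dagger,d_1^\dagger$. Then $\mathcal H$ is graded by type and maps isomorphically onto the homology. Moreover $\Xi_\tau(C)=\Xi_\tau(\mathcal H)$ for $\tau=1,T$.
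\end{itemize}
\end{lemma}

\begin{proof}
Split $d^2=0$ and $dd^*+d^*d=\gamma$ according to type. On $C_j$ with $j\ge3$ we get $d_0^2=d_1^2=\{d_0,d_1\}=0$. On $C_j$ with $j\ge2$ we get
\begin{equation}\label{kah}
\{d_0,d_1^\dagger\}=\{d_1,d_0^\dagger\}=0,\qquad \Delta_0-\Delta_1=\gamma,\qquad\text{where }\Delta_i=\{d_i,d_i^\dagger\}.
\end{equation}
For $a,b\ge0$ with $a-b=\gamma$, call the Fock module of these relations with $\Delta_0=a$, $\Delta_1=b$ a \emph{block}. It has an orthogonal basis $z,\,d_0z,\,d_1z,\,d_0d_1z$ with positive squared norms $1,a,b,ab$, where vectors of norm zero are omitted.

For $j\ge1$ let $Z_j=\ker d_0^\dagger\cap\ker d_1^\dagger\subset C_j$. It is the orthogonal complement of $d_0C_{j+1}+d_1C_{j+1}$. If $j\ge2$ and $z\in Z_j$, then $\Delta_0z=d_0^\dagger d_0z$ is killed by $d_0^\dagger$. It is also killed by $d_1^\dagger$, since $d_1^\dagger d_0^\dagger d_0z=d_0^\dagger d_0d_1^\dagger z=0$. So $\Delta_0$ preserves $Z_j$.

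Choose an orthonormal basis of each $Z_j$ consisting of vectors of pure type. For $j\ge2$ take eigenvectors, $\Delta_0z=az$ and $\Delta_1z=bz$. For $j=1$ assign the values $a=\max(\gamma,0)$ and $b=\max(-\gamma,0)$. By descending induction on $j$, the vectors $z,d_0z,d_1z,d_0d_1z$ of degree at least $1$ span $C_{\ge1}$. By (\ref{kah}), the operators $d_i^\dagger$ act on them as in a block. Hence they are orthogonal and have the norms listed above.

Let $\widetilde C$ be the orthogonal sum of the complete blocks of all these $z$. It agrees with $C$ in degrees at least $1$. It vanishes in negative degrees, because $ab=0$ for $z\in Z_1$. It is polarized, its differential is transversal, and $dd^*+d^*d=\gamma$ holds on it. Also $d\widetilde C_1=\widetilde C_0$. Indeed, $d_0d_1z=-d(d_0z)$ for $z\in Z_2$, and for $z\in Z_1$ at most one of $d_0z,d_1z$ is nonzero.

The forms of $C_0$ and of $\widetilde C_0$ pull back to the same form $\form{v}{(\gamma-dd^*)v'}$ on $C_1$. Both spaces are therefore the quotient of $C_1$ by its radical. This proves existence.

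Now take any polarization of $C_0$ with $d$ transversal. The relations then hold in all degrees, so $C$ is a sum of blocks. No block starts in $C_0$, since its generator would be orthogonal to $dC_1$. Thus a basis vector of $C_0$ is one of the following:
\begin{itemize}
\item $d_0d_1z=-d(d_0z)$, with $a,b>0$;
\item $d_1z=dz$, with $\gamma<0$;
\item $d_0z=dz$, with $\gamma>0$.
\end{itemize}
If $\gamma\le0$, each basis vector of type $p$ is the image of a vector of type $p-1$. If $\gamma\ge0$, then $d_0^\dagger$ is injective on $C_0$. This gives the two formulas in (a), and hence uniqueness.

A block with $a>0$ contributes $0$ to $\Xi_1$, and a block with $b>0$ contributes $0$ to $\Xi_T$. This proves (b). If $\gamma=0$, the blocks with $a=b>0$ are acyclic and the others span $\mathcal H$. This proves (c).
\end{proof}

\section{The canonical filtration}\label{s:fil}

For a $\fg$-invariant filtration $R$ of $V=L_k(\fg)$ by graded subspaces, put
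\[
P=\sum_{N,p}q^NT^p\ch_\fg(\gr_pV_N),\qquad D_\tau=\prod_{m\ge1}\det\nolimits_\fg(1-\tau q^mg),
\]
where $g$ runs over the maximal torus. Write $[\,\cdot\,]_{N,\mu}$ for the coefficient of $q^N\chi_\mu$.

\begin{theorem}\label{can}
There is a unique filtration $R$ that polarizes every $V_N$, gives $\vac$ the type $0$, and satisfies
\[
J^a_{-m}R_p\subset R_{p+1}\quad(m\ge1),\qquad J^a_mR_p\subset R_p\quad(m\ge0).
\]
For $N>0$ it is determined by the recursion
\begin{align}
R_pV_{N,\mu}&=V_{N,\mu}\cap\textstyle\sum_{a,\,m\ge1}J^a_{-m}R_{p-1}&&\text{if }\gamma(N,\mu)\le0,\label{rec1}\\
R_pV_{N,\mu}&=\{v\in V_{N,\mu}\mid J^a_mv\in R_p\text{ for all }a\text{ and }m\ge1\}&&\text{if }\gamma(N,\mu)\ge0.\label{rec2}
\end{align}
Its character satisfies
\begin{equation}\label{supp}
[PD_1]_{N,\mu}=0\ \text{ if }\gamma>0,\qquad [PD_T]_{N,\mu}=0\ \text{ if }\gamma<0 .
\end{equation}
Any $R$-filtration of $V$ coincides with $R$.
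\end{theorem}

\begin{proof}
We use induction on $N$. Give $\Lambda$ the type $0$ and put
\[
C_j=\operatorname{Hom}_\fg\big(E_\mu,(\Lambda^j\otimes V)_N\big).
\]
For $j\ge1$ only the spaces $V_{N'}$ with $N'<N$ occur. So these $C_j$ are polarized, and the maps between them are transversal. We have $dC_1=C_0$, because the currents generate $V$. By (\ref{lap}) the Laplacian is $\gamma(N,\mu)$.

Transversality of $d:C_1\to C_0$ for all $\mu$ is equivalent to transversality of all the maps $J^a_{-m}:V_{N-m}\to V_N$. Lemma~\ref{key} therefore gives existence, uniqueness and the recursion. It gives (\ref{supp}) because $\Xi_\tau(C)=[PD_\tau]_{N,\mu}$. An $R$-filtration has the defining properties of $R$, since $V_1\subset R_1$.
\end{proof}

From now on we assume $-h^\vee<k<0$. Let $e,f$ be root vectors for $\theta,-\theta$ with $(e|f)=1$ and $e_m^*=f_{-m}$. Put $x=\theta^\vee/2$.

\begin{lemma}\label{prop}
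\begin{itemize}
\item[(a)] $L_{-m}R_p\subset R_{p+1}$ for $m\ge2$.
\item[(b)] $R$ is $\phi$-stable and satisfies (R1) and (R3).
\item[(c)] The map $\bar e:\gr_pV\to\gr_{p+1}V$ induced by $e_{-1}$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v\in R_pV_{N,\mu}$ and use induction on $N$. If $N>0$ and $\gamma(N,\mu)\le0$, write $v$ by (\ref{rec1}) and use $[L_{-m},J_{-l}]=lJ_{-l-m}$. Otherwise $\gamma(N+m,\mu)>0$, because $\kappa>0$. In that case
\[
J_lL_{-m}v=L_{-m}J_lv+lJ_{l-m}v\in R_{p+1}\qquad(l\ge1),
\]
and (\ref{rec2}) applies.

(b) Stability under $\phi$ follows from uniqueness, and (R3) holds by construction. The space $V_N$ is spanned by products of at most $N$ currents, so $V_N\subset R_N$. By (a), $\omega\in R_1$. The recursion gives $R_{-1}=0$, since $V$ has no singular vectors of positive energy.

Suppose $0\neq v\in R_0V_N$ with $N>0$ minimal. The form is negative on $V_1$, so $N\ge2$. By minimality $J_mv=0$ for $0<m<N$. The modes $J_N$ are commutators of these modes, so $v$ is singular. This is impossible, so $R_0=\CC\vac$.

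(c) Identify $\gr_pV$ with the vectors of type $p$. For $m\ge1$ the commutator $[J_m,e_{-1}]$ preserves $R$. So the type preserving part of $J_m$ commutes with $\bar e$. The zero modes of the positive root vectors also commute with $\bar e$.

Suppose $\ker\bar e\ne0$. Choose in it a vector $v$ of pure type $p$ and minimal energy, which is a highest weight vector for $\fg$, say of weight $\mu$. Then $e_{-1}v$ has type $p$ and $f_1v$ has type $p-1$. Hence
\[
0\le(-1)^p\big(\form{e_{-1}v}{e_{-1}v}-\form{f_1v}{f_1v}\big)=\big(k-\mu(\theta^\vee)\big)(-1)^p\form vv<0,
\]
a contradiction.
\end{proof}

Thus $V$ is graded unitary if and only if $R$ satisfies (R2).

\section{Quantum reduction}\label{s:red}

\subsection{Twisted energy}

The element $x$ defines the minimal gradation $\fg=\fg_{-1}\oplus\fg_{-1/2}\oplus\fg_0\oplus\fg_{1/2}\oplus\fg_1$, with $\dim\fg_{1/2}=2h^\vee-4$. The minimal reduction replaces $L_0$ by the twisted energy $E=L_0-x_0$. With respect to $E$ the modes of $\fg_{\pm1/2}$ are half-integer, as for the Ramond twisting of the currents in \cite{Noy}.

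The operator $e_{-1}$ has $E=0$, and all the other creation operators have $E>0$. So each eigenspace of $E$ in $V$ is a finitely generated $\CC[e_{-1}]$-module. It is torsion free by Lemma~\ref{prop}(c). Put
\[
V^\infty=\CC[e_{-1}^{\pm1}]\otimes_{\CC[e_{-1}]}V .
\]
Let $V^\infty_E$ be the subspace with twisted energy $E$ and $x_0\in\{0,\frac12\}$. It is finite dimensional.

A filtration $F$ with $e_{-1}F_p\subset F_{p+1}$ extends to $V^\infty$ by $F_p^\infty=\bigcup_le_{-1}^{-l}F_{p+l}$. Its \emph{reduced character} is
\[
\ch^\infty F=\sum_{E,p}q^ET^{p-x_0}\dim\gr^F_pV^\infty_E .
\]
By Lemma~\ref{prop}(c), $R^\infty_p\cap V=R_p$, and the multiplicities in $\gr V$ increase and stabilize along the strings of $e_{-1}$. Therefore
\begin{equation}\label{spec}
\ch^\infty R=\big[(1-y)P\big]_{y=1},\qquad\text{after the substitution } e^\mu\mapsto(y/t)^{\mu(x)} .
\end{equation}

At $T=1$ this is the specialization that computes the character of the reduction. By \cite{Ara}, the minimal reduction of $V$ is concentrated in charge zero and equals the simple W-algebra $W_k=W_k(\fg,f)$. Its character is given by the Euler--Poincar\'e formula \cite{KRW}. In that formula the ghosts of $\fg_1$ contribute $(1-y)(q)_\infty^2$. The ghosts and neutral fields of $\fg_{1/2}$ together contribute $(q^{1/2})_\infty^{2h^\vee-4}$. Hence
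\begin{equation}\label{EP}
\sum_Eq^E\dim V^\infty_E=\frac{\ch W_k}{(q)_\infty^2\,(q^{1/2})_\infty^{2h^\vee-4}} .
\end{equation}

\subsection{A criterion for graded unitarity}

Let $F_p\subset V$ be spanned by the vectors obtained from $\vac$ by at most $p$ of the operators $J^a_{-m}$, $L_{-m-1}$ with $m\ge1$. By Lemma~\ref{prop}(a), $F_p\subset R_p$. The operators $L_m$ with $m\ge-1$ preserve $F_p$.

\begin{proposition}\label{crit}
If $F^\infty=R^\infty$, then $V$ is graded unitary.
\end{proposition}

\begin{proof}
The hypothesis says that each $v\in R_p$ has $e_{-1}^lv\in F_{p+l}$ for some $l\geq1$. For $m\ge-1$ we then have
\[
e_{-1}^lL_mv=L_me_{-1}^lv-l\,e_{m-1}e_{-1}^{l-1}v\in R_{p+l}.
\]
So $L_mv\in R_p$, by Lemma~\ref{prop}(c).

Let $Q_p$ be the space of all $a\in V$ such that every mode $a_{(j)}$ raises $R$ by at most $p$, and by at most $p-1$ when $j\ge0$. We must show that $R_p\subset Q_p$. The currents and $\omega$ lie in $Q_1$. Derivatives preserve $Q_p$, and the normally ordered product maps $Q_p\times Q_{p'}$ to $Q_{p+p'}$. So $F_p\subset Q_p$. It remains to prove that $e_{-1}a\in Q_{p+1}$ implies $a\in Q_p$.

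We have $a\in Q_s$ for some $s$. Suppose $s>p$. For $b\in R_r$,
\begin{equation}\label{nop}
Y(e_{-1}a,w)b=e_+(w)Y(a,w)b+Y(a,w)e_-(w)b,
\end{equation}
where $e_+(w)=\sum_{m\ge1}e_{-m}w^{m-1}$, and the remaining part $e_-(w)$ preserves $R$. The constant term of $e_+(w)$ is injective on $\gr V$. So the action of $e_+(w)$ on $\gr V((w))$ is injective and preserves the order of a pole.

Reduce (\ref{nop}) modulo $R_{s+r}$. The left side and the last term vanish. Hence $Y(a,w)b\in R_{s+r-1}((w))$, and this holds for all $r$ and $b\in R_r$.

Now reduce (\ref{nop}) modulo $R_{s+r-1}$. The last term vanishes and the left side has no pole. So the singular part of $Y(a,w)b$ lies in $R_{s+r-2}$. Thus $a\in Q_{s-1}$. Repeating the argument gives $a\in Q_p$.
\end{proof}

\section{Graded unitarity theorems}\label{s:main}

We state the three results first. They are proved in Section~\ref{s:der}.

\subsection{Deligne series}

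\begin{theorem}\label{del}
Let $-h^\vee<k<0$ and suppose that $W_k(\fg,f)=\CC$. Then $L_k(\fg)$ is graded unitary. In particular this holds at $k=-h^\vee/6-1$ for
\[
\fg=A_1,\ A_2,\ G_2,\ D_4,\ F_4,\ E_6,\ E_7,\ E_8 .
\]
\end{theorem}

\subsection{Affine $sl(2)$}

We label $sl(2)$-modules by their spin and write $z=e^\theta$. Put
\begin{align}
A_j^{(n)}&=(-1)^jt^{nj}q^{nj^2+\binom j2}\,\frac{(t)_j(1-tq^{2j})}{(q)_j(1-t)},\qquad
\mathsf C_{j}=\sum_{l=0}^{2j}\frac{(t)_l(t)_{2j-l}}{(q)_l(q)_{2j-l}}\,z^{j-l},\notag\\
P_n&=\frac1{(t)_\infty(tz)_\infty(t/z)_\infty}\sum_{j\ge0}t^jA^{(n)}_j\,\frac{(q)_{2j}(t^2q^{2j})_\infty}{(tq)_\infty}\,\mathsf C_{j}.\label{Pn}
\end{align}

\begin{theorem}\label{sl2}
Let $n\ge1$ and $k=-2+\frac2{2n+1}$. Then $L_k(sl(2))$ is graded unitary, and the character of its unique $R$-filtration is $P_n$.
\end{theorem}

\subsection{Virasoro algebra}

Let ${\rm Vir}_n$ be the simple Virasoro vertex algebra of central charge
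\[
c_{2,2n+3}=-\frac{2n(6n+5)}{2n+3}.
\]
Its \emph{length filtration} has as $p$-th term the span of the vectors $L_{-m_1}\cdots L_{-m_s}\vac$ with $s\le p$ and $m_i\ge2$. By the monomial basis of \cite{FF} and the Andrews--Gordon identity, the character of this filtration is
\begin{equation}\label{Gn}
G_n=\sum_{N_1\ge\dots\ge N_n\ge0}\frac{T^{\sum N_i}\,q^{\sum(N_i^2+N_i)}}{(q)_{N_1-N_2}\cdots(q)_{N_{n-1}-N_n}(q)_{N_n}},\qquad G_0=1 .
\end{equation}

\begin{theorem}\label{vir}
For every $n\ge1$ the length filtration of ${\rm Vir}_n$ is an $R$-filtration.
\end{theorem}

The other nonzero central charges are excluded for this filtration in \cite{ABLR}. So Theorem~\ref{vir} completes that classification.

\subsection{Derivation of the theorems}\label{s:der}

\begin{proof}[Proof of Theorem~\ref{del}]
The listed algebras have $W_k=\CC$ by \cite{AM}.

Put $\fr=\CC x\oplus\fg_{1/2}\oplus\fg_1$. Let $S$ be the polynomial ring on the negative modes of $\fr$, that is, the ring of functions on arcs in $\fr^*$. It acts on $\gr V$. Let $I\subset S$ be the annihilator of $\vac$. It is stable under the nonnegative modes of $\fr$, which act by the coadjoint action on arcs. By Lemma~\ref{prop}(c) it contains no power of $e_{-1}$.

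We claim that $I=0$. Intersect $I$ with the ring of functions on jets of a fixed order. The zero set is invariant under the jet group of $\fr$. By the Nullstellensatz it contains a jet whose base point $\xi$ has $\xi(e)\ne0$. For such $\xi$ the form $\xi([\cdot,\cdot])$ on $\fr$ is nondegenerate, so the orbit of this jet is open. Hence the zero set is everything, which proves the claim.

Thus $S[e_{-1}^{-1}]$ embeds in $\gr^RV^\infty$. For $m\geq1$, the modes $e_{-m-1}$ and $x_{-m}$ have twisted energy $m$, and the $(-m)$-th modes of $\fg_{1/2}$ have twisted energy $m-\frac12$. So the character of $S[e_{-1}^{-1}]$ at $x_0\in\{0,\frac12\}$ is the right side of (\ref{EP}) with $\ch W_k=1$. The embedding is therefore onto. Hence $R^\infty=F^\infty$, and Proposition~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sl2}]
Put $N_m=(n+\frac12)m(m+1)$. For spin $m$ we have $\gamma=\kappa(N-N_m)$.

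\emph{Step 1: the character.} The Weyl module of integer spin $m$ has length two. Its submodule is the simple quotient of the Weyl module of spin $m+1$ (see \cite{MY}). Splicing these sequences resolves $V$ by Weyl modules, which are free over $U(\fu)$. So the homology of $\Lambda\otimes V$ in degree $j$ is the module of spin $j$. Lemma~\ref{key}(c) now gives
\begin{equation}\label{wall}
[PD_T]_{N_m,m}=T^m[PD_1]_{N_m,m}\qquad(m\ge1).
\end{equation}
The coefficient $[PD_\tau]_{N,m}$ equals $[P]_{N,m}$ plus terms of lower energy. So (\ref{supp}) and (\ref{wall}) determine $P$ from its constant term $1$. By Lemma~\ref{qs}(a,b), $P_n$ satisfies the same conditions. Hence $P=P_n$. By (\ref{spec}) and Lemma~\ref{qs}(c),
\begin{equation}\label{chR}
\ch^\infty R=\frac{G_{n-1}}{(q)_\infty(t)_\infty}.
\end{equation}

\emph{Step 2: the reduced character of $F$.} Here $W_k={\rm Vir}_{n-1}$. Let $\omega'$ be its conformal vector. Let $\Pi$ be generated by two bosons $\xi,\eta$, with $(\xi|\xi)=(\eta|\eta)=0$ and $(\xi|\eta)=2$, and by $e^{\pm\xi}$. Put $\nu=\frac12\eta-\frac k4\xi$. By \cite{Ada}, $V$ embeds in $\mathcal A={\rm Vir}_{n-1}\otimes\Pi$, with
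\begin{gather*}
e=e^\xi,\qquad 2x=\eta+\tfrac k2\xi,\qquad f=\big(\kappa\omega'-\nu_{-1}^2-(k+1)\nu_{-2}\big)e^{-\xi},\\
\omega=\omega'+\tfrac12\xi_{-1}\eta-\partial\nu .
\end{gather*}
Filter $\mathcal A$ by giving $e^{j\xi},\xi,\eta,\omega'$ the degrees $j,0,1,1$. The singular terms of their operator products have lower degree. So $\gr\mathcal A$ is the commutative differential algebra $\gr{\rm Vir}_{n-1}\otimes\CC[e^{\pm\xi},\xi_{-m},\eta_{-m}]$.

The vectors $e,x,f,\omega$ have degree at most $1$, so $F_p\subset\mathcal A_p$. The operator $e_{-1}$ acts on $\gr\mathcal A$ as multiplication by $e^\xi$, so it is invertible on $\mathcal A$. Hence $V^\infty\subset\mathcal A$ and $F^\infty_p\subset\mathcal A_p$.

The image of $\gr^FV^\infty$ in $\gr\mathcal A$ is a differential subalgebra. It contains $e^{\pm\xi}$, and hence $\xi=e^{-\xi}\partial e^\xi$. It contains the symbols of $x$ and $\omega$, and hence $\eta$ and $\omega'$. So it is all of $\gr\mathcal A$. The joint eigenspaces of $E$ and $x_0$ are finite dimensional, so $F_p^\infty=\mathcal A_p$. By (\ref{Gn}), $\ch^\infty F$ equals the right side of (\ref{chR}).

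Since $F^\infty\subset R^\infty$ and the two reduced characters agree, the filtrations are equal. Proposition~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vir}]
Conditions (R1) and (R2) are immediate for the length filtration. We prove (R3).

Let $V$ be as in Theorem~\ref{sl2}, and put $U=V\otimes L_1(sl(2))$. The second factor is unitary. So the filtration $R_pU=R_pV\otimes L_1(sl(2))$ polarizes $U$, and the diagonal creation operators are transversal.

By \cite{KW,ACL}, $U$ is a direct sum of simple quotients of Weyl modules of level $k+1$. The commutant $K$ of the diagonal currents is ${\rm Vir}_n$, and the form of $U$ restricts to its contravariant form. The diagonal operator $L_0^{\rm Sug}$ is diagonalizable, with nonnegative eigenvalues and kernel $K$.

Fix $s\ge1$ and put
\[
A=(\kappa+1)(s-L_0+L_0^{\rm Sug}).
\]
This operator is self-adjoint and commutes with the diagonal currents. Its kernel on $U_{\le s}$ is $K_s$. Let $U'=U_{\le s}/K_s$, with the nondegenerate form $-\form v{Av'}$. Let $\pi:U_{\le s}\to U'$ be the projection. Then $\pi^*=-A$.

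In total energy $N\le s$, consider the complex
\[
C_j=(\Lambda^j\otimes U')\oplus(\Lambda^{j-1}\otimes U),\qquad \widetilde d(v',v)=(dv'+\pi v,\,-dv).
\]
The map $\pi$ commutes with $d$ and $d^*$. So the Laplacian of $\widetilde d$ is $dd^*+d^*d-A$. By (\ref{lap}), on the multiplicity space of spin $m$ it is the scalar
\[
(\kappa+1)(N-s)-m(m+1)\le0 .
\]

Apply Lemma~\ref{key}(a) by induction on $N$, as in Theorem~\ref{can}. It polarizes $U'$ so that $\pi$ and the creation operators are transversal. It also gives
\[
R_pU'=\pi R_{p-1}U+\textstyle\sum J^a_{-l}R_{p-1}U'=\pi R_{p-1}U,
\]
where the second equality uses the induction hypothesis.

Now take $N=s$ and $m=0$, so that the Laplacian vanishes. The map $\pi$ is onto with kernel $K_s$. So the homology is $K_s$, in degree $1$. For $v\in K_s$ the vector $(0,v)$ is killed by $\widetilde d$ and by $\widetilde d^{\,*}$. Write
\[
(0,v)=h(v)+\widetilde du,\qquad h(v)\in\mathcal H .
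\]
The vector $\widetilde du$ is orthogonal to both $(0,v)$ and $h(v)$. So $h:K_s\to\mathcal H$ is an isometry. It is the orthogonal projection onto a subspace graded by type. Hence it maps $K_s\cap R_pU$ into $R_p\mathcal H$.

Let $\ch K_s$ be the character of the filtration $K_s\cap R_pU$. Let $\Xi_\tau$ be the sum of Lemma~\ref{key}(b) for the invariants of $\Lambda\otimes U$ in energy $s$. Since $R_pU'=\pi R_{p-1}U$, Lemma~\ref{key}(c) reads
\[
(T-\tau)\,\Xi_\tau-T\ch K_s=-\tau\ch\mathcal H\qquad(\tau=1,T).
\]
For $\tau=T$ we get $\ch K_s=\ch\mathcal H$. So $h$ is an isomorphism of filtered spaces, and the filtration $K\cap R_pU$ satisfies (R3).

For $\tau=1$ we then get $\ch K_s=\Xi_1$. The graded multiplicity of spin $m$ in $L_1(sl(2))$ is $q^{m^2}(1-q^{2m+1})/(q)_\infty$. By Lemma~\ref{qs}(d), the character of the filtration $K\cap R_pU$ is therefore $G_n$.

The conformal vector of $K$ is a linear combination of the conformal vectors of the two factors and of $\sum_aJ^a\otimes J^a$. By Lemma~\ref{prop}(a), its creation modes raise $R$ by at most $1$. So the length filtration is contained in the filtration $K\cap R_pU$. Both have character $G_n$, so they coincide.
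\end{proof}

\section{Examples}\label{s:ex}

\subsection{Lee--Yang model}

Here $c=-22/5$ and
\[
G_1=1+T(q^2+q^3+\cdots)+T^2(q^6+q^7+2q^8+\cdots)+\cdots.
\]
The first vector of type $2$ has energy $6$. The norm of $L_{-6}\vac$ is $35c/2=-77$. The component of $L_{-3}^2\vac$ orthogonal to it has norm
\[
8c^2+36c-\frac{(18c)^2}{35c/2}=\frac{2728}{35}.
\]
The signs are those given by Theorem~\ref{vir}.

\subsection{$sl(2)$}

At $k=-4/3$ the character is
\[
P_1=1+qT\chi_1+q^2(T+T\chi_1+T^2\chi_2)+q^3\big(T+T\chi_1+T^2\chi_1+T^2\chi_2+T^3\chi_3\big)+\cdots .
\]
This level is the zero of the factor $\gamma=3\kappa-2$ for energy $3$ and spin $1$. At nearby levels the corresponding multiplicity space has dimension $3$. For $\kappa<2/3$, formula (\ref{rec1}) shows that $R_1$ meets it in the line spanned by $e_{-3}\vac$. For $\kappa>2/3$, formula (\ref{rec2}) only requires that $J_1v$ have no component of spin $2$. So a second vector enters $R_1$ when the factor changes sign.

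\subsection{$E_6$, $E_7$, $E_8$}

The levels are $-3,-4,-6$. In each case $V_2=\CC\omega\oplus E_\theta\oplus E_{2\theta}$ by \cite{AM}. The values of $\gamma$ on the three summands are $2\kappa$, $2\kappa-h^\vee$ and $2k-2$. Only the last is negative, so
\[
P=1+qT\chi_\theta+q^2(T+T\chi_\theta+T^2\chi_{2\theta})+\cdots .
\]

\section{Discussion}\label{s:dis}

The papers \cite{ABLR,BK} assume a form of the filtration and test it against determinants. Here the filtration is derived from positivity. For affine algebras no assumption on it is needed, by Theorem~\ref{can}. Conditions (R1) and (R3) can be met at every level $-h^\vee<k<0$. So any restriction on $k$ in this range comes from (R2) or from additional assumptions.

Several ingredients are due to other authors.
\begin{itemize}
\item Beem and Garner \cite{BG} split a BRST differential according to $R$-charge and obtained K\"ahler type relations like (\ref{kah}), starting from an algebra known to be graded unitary. Lemma~\ref{key} uses such relations in the opposite direction, to construct the polarization.
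\item Condition (R3) has the form of the Schmid--Vilonen conjecture on Hodge filtrations \cite{SV}. We do not use Hodge modules, and we do not identify $R$ with a geometric Hodge filtration.
\item Obtaining $R$-filtrations from free fields in which $e$ is invertible was proposed by Beem, Meneghelli and Rastelli \cite{BMR}. Step 2 in the proof of Theorem~\ref{sl2} uses a filtration of their kind.
\item The ansatz (\ref{Pn}) follows Song's expansion of the Macdonald index in Macdonald polynomials \cite{Song}.
\end{itemize}

Two questions remain open. For boundary admissible levels of higher rank, Theorem~\ref{can} gives the only candidate filtration. We have proved (R2) for it only when the minimal reduction is trivial. Also, in Theorems~\ref{del} and~\ref{sl2} we identify $R$ with the saturation of $F$ with respect to $e_{-1}$. We have not shown that $F$ itself is saturated.

\appendix
\section{Identities for $q$-series}\label{s:app}

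Define
\[
B_i^{(0)}=\delta_{i0},\qquad B_i^{(n)}=\sum_{l\le i}\frac{t^lq^{l^2}B_l^{(n-1)}}{(q)_{i-l}}.
\]
Then $G_n=\sum_it^iq^{i^2}B_i^{(n)}$. The sequences $A=A^{(n)}$ and $B=B^{(n)}$ are the $n$-th pair in the standard Bailey chain \cite[Ch.~3]{And}. Thus
\begin{equation}\label{pair}
B_m=\sum_{j\le m}\frac{A_j}{(q)_{m-j}(tq)_{m+j}} .
\end{equation}
Bailey's lemma, with one parameter sent to infinity, gives
\begin{equation}\label{bailey}
\sum_{j\le m}\frac{(b)_j(-t/b)^jq^{\binom{j+1}2}A_j}{(tq/b)_j(q)_{m-j}(tq)_{m+j}}
=\sum_{i\le m}\frac{(b)_i(-t/b)^iq^{\binom{i+1}2}B_i}{(tq/b)_m(q)_{m-i}} .
\end{equation}

The $\mathsf C_j$ are the Rogers polynomials of even degree. We use two facts about them \cite[Ch.~7]{GR}. Let $(g,g')$ be half the constant term in $z$ of
\[
gg'\,\frac{(z)_\infty(1/z)_\infty}{(tz)_\infty(t/z)_\infty}.
\]
Then
\begin{align}
(\mathsf C_j,\mathsf C_l)&=\delta_{jl}\,\frac{(t)_\infty(tq)_\infty}{(q)_\infty(t^2)_\infty}\,\frac{(1-t)(t^2)_{2j}}{(1-tq^{2j})(q)_{2j}},\label{orth}\\
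\chi_m&=\sum_{j\le m}t^{m-j}\,\frac{(q/t)_{m-j}(q)_{m+j}}{(q)_{m-j}(tq)_{m+j}}\,\frac{1-tq^{2j}}{1-t}\,\mathsf C_j .\label{conn}
\end{align}
Below, degrees and orders in $q$ are taken at fixed $T$.

\begin{lemma}\label{qs}
Let $n\ge1$ and $N_m=(n+\frac12)m(m+1)$.
\begin{itemize}
\item[(a)] The coefficient of $\chi_m$ in $P_nD_T$ has lowest term $(-1)^mT^{(n+1)m}q^{N_m}$.
\item[(b)] The coefficient $\beta_m$ of $\chi_m$ in $P_nD_1$ is a polynomial in $q$, with highest term $(-1)^mT^{nm}q^{N_m}$.
\item[(c)] $\big[(1-tz)P_n\big]_{z=1/t}=G_{n-1}/\big((q)_\infty(t)_\infty\big)$.
\item[(d)] $\sum_m\beta_m\,q^{m^2}(1-q^{2m+1})=(q)_\infty G_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The product $P_nD_T$ is the sum in (\ref{Pn}). The series $t^jA_j$ has lowest term $(-1)^jT^{(n+1)j}q^{N_j}$. The polynomial $\mathsf C_j=\chi_j+O(q)$ involves only the $\chi_m$ with $m\le j$.

(b) Extract the coefficient of $\chi_m$ by the Weyl integration formula. By (\ref{orth}) and (\ref{conn}),
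\[
\beta_m=t^m\sum_{j\le m}A_j\,\frac{(q/t)_{m-j}(q)_{m+j}}{(q)_{m-j}(tq)_{m+j}} .
\]
We have $(q)_{m+j}=(q)_m(q^{m+1})_j$, and
\[
(q/t)_{m-j}=\frac{(q/t)_m(-t)^jq^{\binom j2-mj}}{(tq^{-m})_j},\qquad
\frac{t^m(q/t)_m}{(tq^{-m})_m}=(-1)^mq^{\binom{m+1}2}.
\]
So (\ref{bailey}) with $b=q^{m+1}$ gives
\begin{equation}\label{beta}
\beta_m=\sum_{i\le m}(-1)^{m-i}q^{\binom{m-i+1}2}\,t^i\,\frac{(q)_{m+i}}{(q)_{m-i}}\,B_i .
\end{equation}
Start from $B_i^{(1)}=1/(q)_i$ and use induction on $n$. It shows that $(q)_iB_i$ is a polynomial, so $\beta_m$ is a polynomial. It also shows that the leading term of $B_i$ at $q=\infty$ is $(-1)^iT^{(n-1)i}q^{(n-3/2)i(i+1)}$. The $i$-th term of (\ref{beta}) therefore has degree
\[
i+\tbinom{m+i+1}2+(n-\tfrac32)\,i(i+1).
\]
This increases strictly with $i$. The term $i=m$ gives the stated highest term.

(c) By the $q$-binomial theorem, $\mathsf C_j=t^{-j}(t^2)_{2j}/(q)_{2j}$ at $z=1/t$. So the left side equals $\sum_jA_j/\big((q)_\infty(t)_\infty(tq)_\infty\big)$. Letting $m\to\infty$ in (\ref{pair}) gives $\sum_jA_j=(tq)_\infty G_{n-1}$.

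(d) Insert (\ref{beta}) and put $m=i+j$. The coefficient of $t^iB_i$ is
\[
q^{i^2}(q)_{2i}\sum_{j\ge0}(-a)^jq^{j(3j-1)/2}(1-aq^{2j})\frac{(a)_j}{(q)_j},\qquad a=q^{2i+1}.
\]
By Sylvester's identity the sum equals $(a)_\infty$. (This is the identity $\sum_jA^{(1)}_j=(tq)_\infty$, with $a$ in place of $t$.) So the coefficient is $q^{i^2}(q)_\infty$.
\end{proof}

\end{document}
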